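\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\EE}{\mathbf E}
\newcommand{\HH}{\mathbf H}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\pp}{\mathsf p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\w}[1]{w^{(#1)}}

\begin{document}

\title{On the planar exterior Navier Stokes system\\
with general obstacles and large boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct stationary Navier Stokes flows which vanish at infinity, outside an
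arbitrary smooth simply connected planar obstacle and without symmetry. At large
Reynolds number, the boundary velocity need not be close to the trace of an exact
solution: an explicit inequality is enough. For a disk this inequality admits
every nowhere vanishing tangential velocity. We also extend the theorem of
Hillairet and Wittwer to all these obstacles, with the same threshold
$\sqrt{48}$, apart from finitely many values of the circulation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B\subset\R^2$ be a bounded simply connected domain with $C^\infty$ boundary,
and let $\Omega=\R^2\setminus\overline B$. We look for solutions of
\begin{equation}\label{NS}
\Delta\uu-\nabla p=\uu\cdot\nabla\uu,\qquad \operatorname{div}\uu=0
\qquad\text{in }\Omega,
\end{equation}
which satisfy
\begin{equation}\label{BC}
\uu|_{\partial B}=\uu^*,\qquad \lim_{|\xx|\to\infty}\uu(\xx)=0 .
\end{equation}
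For data of zero flux, Leray's method \cite{Leray} gives a solution of \eqref{NS}
with finite Dirichlet integral. In the plane this does not control the limit at
infinity, and the Stokes paradox prevents a perturbation argument around $\uu=0$.
Solvability is open in general, even for small data. We refer to \cite{Galdi,PR}
for the results which rely on symmetry. Without symmetry, the closest results are
the following.

\begin{itemize}
\item Hillairet and Wittwer \cite{HW} solved \eqref{NS}, \eqref{BC} when $B$ is the
unit disk and $\uu^*$ has zero flux and is close to $\mu\mathbf e_\theta$, with
$|\mu|>\sqrt{48}$. They expected an extension to other obstacles.

\item Higaki \cite{Higaki}, Guo and Hillairet \cite{GH}, and Li and Pan \cite{LP}
allowed a flux. The obstacle is a disk, and the data are close to
$\phi\mathbf e_r+\mu\mathbf e_\theta$. A related problem in a rotating frame is
treated in \cite{GHM}.

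\item Pan and Zhao \cite{PZ} constructed solutions outside a fast rotating disk,
together with a high order boundary layer expansion, when the \emph{relative}
deviation of the data from a rigid rotation is small. The interior of a disk had
been treated by Fei, Gao, Lin and Tao \cite{FGLT}.

\item For non-circular boundaries, Drivas, Iyer and Nguyen \cite{DIN} constructed
periodic solutions of the Prandtl equations, when the wall speed is close to the
speed of the outer Euler flow. They left the passage to the Navier Stokes
equations, in their bounded domains, as a conjecture.
\end{itemize}

Here we dispense both with the disk and with the closeness to an exact solution.
Let $f$ map $\{|\zeta|>1\}$ conformally onto $\Omega$, with $f(\infty)=\infty$. By
the Kellogg--Warschawski theorem, $f$ is smooth up to the boundary and $f'$ does
not vanish there. We define coordinates $(t,\theta)\in[0,\infty)\times\T$,
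$\T=\R/2\pi\mathbb Z$, by $\xx=f(e^{t+i\theta})$. With
$\nabla^\perp=(-\partial_2,\partial_1)$, we set
\[
\EE=\nabla t,\qquad \HH=\nabla^\perp t=\nabla\theta,\qquad
h=|\HH|^2\big|_{\partial B}>0 .
\]
On $\partial B$ the field $\EE$ is normal and $\HH$ is tangent. As
$r=|\xx|\to\infty$ we have $\EE=\mathbf e_r/r+O(r^{-2})$ and
$\HH=\mathbf e_\theta/r+O(r^{-2})$, with no remainder for the unit disk. For a
function $b$ on $\partial B$, we write $b_-$ and $b_+$ for its minimum and maximum,
and $\overline b$ for its mean with respect to $\theta$.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $a,b\in C^\infty(\partial B)$ satisfy $\overline a=0$, $b>0$ and
\begin{equation}\label{cond}
\Big(\frac{b_-}{b_+}\Big)^2+\frac{h_-}{h_+}>1 ,
\end{equation}
and let $\rho>0$. There are $\varepsilon,\lambda_0,c,C>0$ with the following
property. If $\lambda\ge\lambda_0$, and if $\tilde a,\tilde b$ are smooth with
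$\|(\tilde a-a,\tilde b-b)\|_{C^3}\le\varepsilon$, then \eqref{NS}, \eqref{BC} with
\[
\uu^*=\lambda^{1/2}\,\tilde a\,\EE+\lambda\,\tilde b\,\HH
\]
has a solution $(\uu,p)$ which is smooth in $\overline\Omega$. Moreover, for some
$\mu$ with $b_--\rho\le\mu/\lambda\le b_++\rho$,
\begin{gather}
\uu=\phi\,\EE+\mu\,\HH+O(|\xx|^{-2})\quad\text{as }|\xx|\to\infty,\label{far}\\
|\uu-\mu\HH|\le C\big(\lambda^{1/2}+\lambda e^{-c\lambda^{1/2}t}\big)|\HH|
\quad\text{in }\Omega,\label{inviscid}
\end{gather}
where $2\pi\phi$ is the flux of $\uu^*$ out of $B$. If $B$ is a disk and $a=0$,
then $|\mu/\lambda-(\overline{b^2})^{1/2}|\le\rho$.
\end{theorem}

The last assertion is the formula of Batchelor and Wood \cite{Batchelor,Wood}.
Our second result reaches down to the critical circulation. We set
\[
I_\phi=\big\{\mu\in\R:|\mu|>(4+\phi)\sqrt{3+2\phi}\big\}
\ \text{ if }\phi\ge-\tfrac32,\qquad I_\phi=\R\ \text{ if }\phi<-\tfrac32 .
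\]
In particular $I_0=\{|\mu|>\sqrt{48}\}$.

\begin{theorem}\label{thm2}
For every $\phi_*\in\R$ there is a finite set $\Sigma=\Sigma(B,\phi_*)$, empty if
$B$ is a disk, with the following property. If
$\mu_*\in I_{\phi_*}\setminus\Sigma$, and if $\uu^*$ is smooth and close enough to
$\phi_*\EE+\mu_*\HH$ in $C^3(\partial B)$, then \eqref{NS}, \eqref{BC} has a
solution which is smooth in $\overline\Omega$. It satisfies
$\uu=\phi\EE+\mu\HH+O(|\xx|^{-1-\alpha})$ for some $\alpha>0$ and some
$(\phi,\mu)$ close to $(\phi_*,\mu_*)$.
\end{theorem}

For the unit disk and zero flux, Theorem \ref{thm2} is the main theorem of
\cite{HW}.

\begin{remark}
For a disk $h$ is constant, so \eqref{cond} holds for every $b>0$. The case $b<0$
follows by reflection. Thus, if $\mathbf v^*$ is any smooth nowhere vanishing
tangent field on the circle, the datum $\lambda\mathbf v^*$ admits a solution for
all large $\lambda$. This removes the smallness assumption from the existence
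result of \cite{PZ}.
\end{remark}

\begin{remark}
For $a=0$ and $b=1$, condition \eqref{cond} holds for every $B$. Thus, for any
obstacle and any smooth $\mathbf v^*$, of any size and flux, the datum
$\mathbf v^*+\lambda\HH$ admits a solution for all large $\lambda$. A boundary
sliding along itself at constant speed corresponds to $b=h^{-1/2}$. Then
\eqref{cond} reads $h_+<2h_-$, which covers the ellipses with axis ratio less than
$\sqrt2$.
\end{remark}

\begin{remark}
We do not settle the problem for arbitrary data, and we do not lower the value
$\sqrt{48}$. We do not know whether $\Sigma$ can be non-empty.
\end{remark}

The proofs go as follows. As in \cite{HW}, we work with the Fourier modes of the
vorticity and use the decay produced by rotation. After a rescaling, the problem
becomes an equation $\N_\delta(w)=0$, with $\delta=\lambda^{-1/2}$, which for
$\delta=0$ is the periodic Prandtl system. Condition \eqref{cond} excludes reversed
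flow for that system and makes its set of solutions compact. We do not know that
these solutions are isolated or non-degenerate. We therefore invert the linearized
operator only modulo a finite dimensional space, uniformly in $\delta$, and solve
the remaining equations by a degree argument. Theorem \ref{thm2} follows from the
analytic Fredholm theorem.

Several ingredients are borrowed. Conformal maps and the field $\HH$ are standard
for exterior flows, see \cite{ILN}. The maximum principle in von Mises variables
is classical \cite{OS}. Dividing by a positive profile to control the Rayleigh
operator is the device of Guo and Nguyen \cite{GN}. The splitting into viscous,
Rayleigh and wall corrections is modelled on the Orr--Sommerfeld analysis, as in
\cite{GVM}. The finite dimensional reduction of the degree comes from
\cite{Smale,ET}.

\section{Formulation in conformal coordinates}

Let $W(t,\theta)=e^{2t}|f'(e^{t+i\theta})|^2$. The function $e^{-2t}W$ is bounded
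with all its derivatives, and $W(0,\cdot)=1/h$. For $\uu=v\EE+u\HH$ we have
$\operatorname{div}\uu=W^{-1}(v_t+u_\theta)$ and
$\omega=\nabla\times\uu=W^{-1}(u_t-v_\theta)$. The equation
$\Delta\omega=\uu\cdot\nabla\omega$ reads
$\omega_{tt}+\omega_{\theta\theta}=v\omega_t+u\omega_\theta$. Given
$\delta\in(0,1]$, we set
\begin{equation}\label{scaling}
t=\delta y,\qquad u=\delta^{-2}U,\qquad v=\delta^{-1}V,\qquad
\omega=\delta^{-3}w .
\end{equation}
For $\uu^*=\delta^{-1}a\EE+\delta^{-2}b\HH$ we obtain, on $y>0$,
\begin{gather}
V_y+U_\theta=0,\qquad U_y-\delta^2V_\theta=g:=W(\delta y,\theta)\,w,
\label{divcurl}\\
w_{yy}+\delta^2w_{\theta\theta}=Vw_y+Uw_\theta,\label{vort}
\end{gather}
with $V=a$ and $U=b$ at $y=0$. From now on $\delta=0$ is allowed as well.

\paragraph{Notation.} An integer subscript on a function of $\theta$ denotes a
Fourier coefficient, as in $w=\sum_nw_n(y)e^{in\theta}$. We write
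$\langle j\rangle=1+|j|$. Square roots are taken with positive real part.

\medskip

For $k\ge0$, the bounded solution of $\varphi''-k^2\varphi=g$, $\varphi(0)=0$, is
$G_kg=\int_0^\infty G_k(\cdot,s)g(s)\dd s$, where
\[
G_k(y,s)=-\frac12\int_{|y-s|}^{y+s}e^{-k\tau}\dd\tau .
\]
This formula gives
\begin{align}
|G_k|&\le s\,e^{-k|y-s|},&|\partial_yG_k|&\le e^{-k|y-s|},\label{K1}\\
|G_k-G_{k'}|&\le|k-k'|\,ys,&|\partial_yG_k-\partial_yG_0|&\le ks,\label{K2}
\end{align}
and $\partial_yG_0=-\mathbf 1_{s>y}$. Given $(w,a,b)$, we define
\begin{equation}\label{UV}
\begin{aligned}
V_n&=a_ne^{-\delta|n|y}-in\,G_{\delta|n|}g_n,&
V_0&=\overline a,\\
U_n&=-i\delta\operatorname{sgn}(n)\,a_ne^{-\delta|n|y}+(G_{\delta|n|}g_n)',\quad&
U_0&=\overline b+\int_0^yg_0,
\end{aligned}
\end{equation}
where $n\neq0$, and
\[
\kappa=\overline b+\int_0^\infty g_0 .
\]
These quantities are linear in $(w,a,b)$. We write $U^\delta,V^\delta,\kappa^\delta$
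when the value of $\delta$ matters. The pair $(U,V)$ solves \eqref{divcurl}, with
$V=a$ and $\overline U=\overline b$ at $y=0$. It remains to solve
\begin{equation}\label{N}
\N_\delta(w;a,b):=\big(w_{yy}+\delta^2w_{\theta\theta}-Vw_y-Uw_\theta,\
U|_{y=0}-b\big)=0 .
\end{equation}
The circulation at infinity is not prescribed. It is given by $\kappa$.

\section{Function spaces and technical result}

\begin{definition}
Let $\sigma>0$ and $\delta\in[0,1]$. We set
$\|\varphi\|_\sigma=\int_0^\infty e^{\sigma y}|\varphi|\dd y$ and
$\Lambda_n=(1+|n|+\delta^2n^2)^{1/2}$. The Banach spaces $\X_\delta$,
$\mathcal B_\delta$ and $\Z_\delta$ are defined by the norms
\begin{gather*}
\|w\|_{\X_\delta}=\sum_n\big(\Lambda_n^2\|w_n\|_\sigma+\Lambda_n\|w_n'\|_\sigma
+\|w_n''\|_\sigma\big),\\
\|\beta\|_{\mathcal B_\delta}=\sum_{n\ne0}\Lambda_n^2|\beta_n|,\qquad
\|(F,\beta)\|_{\Z_\delta}=\sum_n\|F_n\|_\sigma+\|\beta\|_{\mathcal B_\delta},
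\end{gather*}
where $\beta$ is a function on $\T$ with zero mean.
\end{definition}

These norms increase with $\delta$, and
\begin{equation}\label{compare}
\|\cdot\|_{\X_\delta}\le\|\cdot\|_{\X_0}+\delta\|\cdot\|_{\X_1},\qquad
\|\cdot\|_{\Z_\delta}\le\|\cdot\|_{\Z_0}+\delta\|\cdot\|_{\Z_1}.
\end{equation}
For $w\in\X_\delta$, the functions $w$ and $w_y$ are continuous and
$O(e^{-\sigma y})$. Functions are real valued, except while we construct linear
right inverses. Since the operators to be inverted are real, one takes real parts
at the end of those constructions.

The next two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lemN}
Let $0\le\delta\le\delta_1\le1$, with $2\delta_1<\sigma$. With $C$ independent of
$\delta$,
\begin{gather}
\sum_n\Lambda_n^2\|g_n\|_{\sigma-2\delta}\le C\sum_n\Lambda_n^2\|w_n\|_\sigma,
\label{gbound}\\
\sum_n\sup_y\big(|U_n|+|V_n|\big)\le
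C\Big(\sum_n\Lambda_n^2\|w_n\|_\sigma+\|(a,b)\|_{C^3}\Big).\label{UVbound}
\end{gather}
The map $\N_\delta\colon\X_\delta\times C^3(\T)^2\to\Z_\delta$ is the sum of a
linear and a quadratic map, both bounded uniformly in $\delta$.
\end{lemma}

If $(a,b)=(\phi,\mu)$ is constant, then $w=0$ solves \eqref{N}.

\begin{lemma}\label{lemC}
\textup{(i)} For every $\phi\in\R$ there is a finite set $\Sigma$, empty if $B$ is
a disk, such that for $\mu\in I_\phi\setminus\Sigma$ and some $\sigma>2$, the
operator $D_w\N_1(0;\phi,\mu)\colon\X_1\to\Z_1$ has a bounded right inverse.

\textup{(ii)} If $\mu>2\sigma^2$, then $D_w\N_0(0;0,\mu)\colon\X_0\to\Z_0$ is an
isomorphism.
\end{lemma}

\begin{definition}
A \emph{layer} for $(a,b)$ is a function $w\in\X_0$ such that $\N_0(w;a,b)=0$ and
$\inf U^0>0$.
\end{definition}

Theorem \ref{thm1} rests on the following statement.

\begin{theorem}\label{thmT}
Let $a,b$ be as in Theorem \ref{thm1}. There is $\sigma>0$ for which the following
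holds.

\textup{(i)} There is a layer for $(a,b)$. Every such layer satisfies
$b_-\le\kappa^0\le b_+$, and $(\kappa^0)^2=\overline{b^2}$ if $h$ is constant and
$a=0$.

\textup{(ii)} Given $\rho>0$, there are $\varepsilon,\delta_0,C>0$ such that, for
$0<\delta\le\delta_0$ and $\|(\tilde a-a,\tilde b-b)\|_{C^3}\le\varepsilon$, the
equation $\N_\delta(w;\tilde a,\tilde b)=0$ has a solution with
$\|w\|_{\X_\delta}\le C$. Its constant $\kappa^\delta$ is within $\rho$ of the
constant $\kappa^0$ of some layer for $(a,b)$.
\end{theorem}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $0<2\delta<\sigma$, and let $w\in\X_\delta$ solve \eqref{N} for some smooth
data $(a,b)$. Define $\uu$ and $\omega$ by \eqref{scaling}. As
$\Lambda_n\ge\delta|n|$, the bounds \eqref{K1} and \eqref{gbound} allow us to
differentiate the series of $U$ and $V$ once in $\theta$. By \eqref{divcurl},
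$\uu\in C^1(\overline\Omega)$, $\operatorname{div}\uu=0$ and
$\nabla\times\uu=\omega$. By \eqref{vort} and elliptic regularity, $\uu$ is smooth
in $\Omega$.

The field
\[
\Delta\uu-\uu\cdot\nabla\uu+\tfrac12\nabla|\uu|^2=(\nabla\omega-\omega\uu)^\perp
\]
is curl free. Its circulation along a curve $t=\mathrm{const}$ is
$\int_\T(\omega_t-v\omega)\dd\theta$. This number does not depend on $t$ and tends
to zero as $t\to\infty$, so it vanishes. Hence the field is a gradient, which
gives the pressure. Smoothness up to $\partial B$ follows from the boundary
regularity of the Stokes system \cite{Galdi}.

Let $0<\alpha\le1$ with $\alpha\delta<\sigma-2\delta$. For $n\neq0$ we have
$e^{-\delta|n||y-s|}\le e^{-\alpha\delta y}e^{\alpha\delta s}$. So \eqref{K1} and
\eqref{gbound} give $|U-\kappa|+|V-\overline a|=O(e^{-\alpha\delta y})$, that is,
\begin{equation}\label{asym}
\uu=\delta^{-1}\overline a\,\EE+\delta^{-2}\kappa\,\HH+O(|\xx|^{-1-\alpha}).
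\end{equation}

For Theorem \ref{thm2} we take $\delta=1$. Let $R$ be the right inverse of Lemma
\ref{lemC}(i) at $(\phi_*,\mu_*)$. The derivative of
$q\mapsto\N_1(Rq;\phi_*,\mu_*)$ at $0$ is the identity. The implicit function
theorem gives a small solution $w=Rq$ for all $(a,b)$ close to $(\phi_*,\mu_*)$,
and \eqref{asym} concludes the proof.

For Theorem \ref{thm1} we take $\delta=\lambda^{-1/2}\le\min(\delta_0,\sigma/4)$ and
the solution of Theorem \ref{thmT}. We set $\mu=\lambda\kappa^\delta$. Then
\eqref{asym} with $\alpha=1$ is \eqref{far}. The second bound in \eqref{K2} and
\eqref{gbound} give, uniformly in $\delta$,
\[
|U-\kappa|\le C\delta+\sum_n\int_y^\infty|g_n|\dd s\le C(\delta+e^{-\sigma y/2}).
\]
As $|V|\le C$, this proves \eqref{inviscid}. The claims on $\mu/\lambda$ follow
from Theorem \ref{thmT}.
\end{proof}

\section{Proof of Theorem \ref{thmT}}

We join $(a,b)$ to constant data by
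\[
a^\tau=\tau a,\qquad b^\tau=\tau b+(1-\tau)b_+,\qquad\tau\in[0,1].
\]
The proof uses two lemmas, whose proofs are also given in Section
\ref{sec:lemmas}. The first is the only place where \eqref{cond} is needed.

\begin{lemma}\label{lemA}
There are positive constants $c_0,\sigma_0,C_0,C_1,\dots$, independent of $\sigma$
and $\tau$, such that every layer for $(a^\tau,b^\tau)$ is smooth and satisfies
\begin{equation}\label{apriori}
U^0\ge c_0,\qquad b_-\le\kappa^0\le b_+,\qquad
|\nabla^jw|\le C_je^{-\sigma_0y}\quad(j\ge0).
\end{equation}
For $\tau=0$ the only layer is $w=0$. If $\tau=1$, $a=0$ and $h$ is constant, then
$(\kappa^0)^2=\overline{b^2}$.
\end{lemma}

We fix
\begin{equation}\label{sigma}
\sigma=\min\big(\sigma_0/4,\ \sqrt{b_-}/2\big),
\end{equation}
and from now on we consider $\N_\delta$ only for $\delta\le\sigma/4$. Let
$\mathcal P$ be the set of all pairs $\pp=(w,\tau)$ for which $(w,a^\tau,b^\tau)$
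satisfies \eqref{apriori}, whether or not $w$ is a layer. This set is convex, and
compact in $\X_0\times[0,1]$. The pairs for which $w$ is a layer form a closed
subset $K\subset\mathcal P$. For $\pp\in\mathcal P$ we set
$L^\pp_\delta=D_w\N_\delta(w;a^\tau,b^\tau)$.

\begin{lemma}\label{lemP}
There are a finite dimensional subspace $\V$ of $\Z_1$ and constants
$C_*,\delta_*>0$ with the following property. For $\pp\in\mathcal P$ and
$0\le\delta\le\delta_*$ there are linear maps
$R^\pp_\delta\colon\Z_\delta\to\X_\delta$ and $S^\pp_\delta\colon\Z_\delta\to\V$,
of norm at most $C_*$, such that
\[
L^\pp_\delta R^\pp_\delta=\mathrm{Id}+S^\pp_\delta .
\]
\end{lemma}

Below, $\eta\in(0,1)$ is a small number. It is fixed in Step 2, in terms of $C_*$,
$a$, $b$ and the bounds of Lemma \ref{lemN} only.

\medskip

\textbf{Step 1. A degree for $\delta=0$.} By Lemma \ref{lemP}, the range of
$L_0^\pp$ has finite codimension. It is therefore closed, and $L_0^\pp$ is
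semi-Fredholm. The index of a semi-Fredholm operator is locally constant
\cite[Section IV.5]{Kato}. Since $\mathcal P$ is connected and $L_0^{(0,0)}$ is an
isomorphism by Lemma \ref{lemC}(ii), every $L_0^\pp$ is Fredholm of index zero.

Write $\Gamma(w,\tau)=\N_0(w;a^\tau,b^\tau)$. Let $\mathcal O$ be the set of points
of $\X_0\times[0,1]$ at distance less than $\eta$ from $K$, at which $\inf U^0>0$,
$D_w\Gamma$ is Fredholm of index zero, and
$\operatorname{Ran}D_w\Gamma+\V=\Z_0$. This is an open neighbourhood of $K$. By the
implicit function theorem,
\[
\M=\{(w,\tau)\in\mathcal O:\Gamma(w,\tau)\in\V\}
\]
is a smooth manifold of dimension $\dim\V+1$, whose boundary consists of the slices
$\tau=0$ and $\tau=1$. The zero set of $\Gamma\colon\M\to\V$ is $K$. Choose a
relatively compact open neighbourhood $\M'$ of $K$ in $\M$. Then
$\|\Gamma\|\ge\gamma$ on $\overline{\M'}\setminus\M'$ for some $\gamma>0$.

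By Sard's theorem there are arbitrarily small regular values of $\Gamma|_\M$ which
are also regular for its restriction to the boundary. The preimage in $\M'$ of such
a value is a compact one dimensional manifold. On the slice $\tau=0$ the map
$\Gamma$ has a single zero, by Lemma \ref{lemA}, and this zero is non-degenerate.
So the preimage has exactly one end point with $\tau=0$, and hence an odd number of
end points with $\tau=1$. Thus $\Gamma$ has degree one modulo two on
$\M'\cap\{\tau=1\}$.

Let $\mathcal C\subset\X_0$ be the closure of this last slice, and write
$\Gamma(w)=\Gamma(w,1)$. By homotopy invariance of the degree,
\begin{equation}\label{degree}
\text{every continuous $\tilde\Gamma\colon\mathcal C\to\V$ with
$\|\tilde\Gamma-\Gamma\|<\gamma$ has a zero.}
\end{equation}
Taking $\tilde\Gamma=\Gamma$ and using Lemma \ref{lemA}, we get (i).

\medskip

\textbf{Step 2. Passage to $\delta>0$.} Cover $\mathcal C\times\{1\}$ by finitely
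many open balls of radius $\eta$ with centres $\pp^j=(w^j,\tau^j)\in K$. With a
subordinate partition of unity $(\chi^j)$ on $\mathcal C$, set
\[
R_w=\sum_j\chi^j(w)R_\delta^{\pp^j},\qquad S_w=\sum_j\chi^j(w)S_\delta^{\pp^j}.
\]

Let $0<\varepsilon<\eta$. Smooth functions with bounded support are dense in
$\X_0$. Another partition of unity therefore gives a continuous map
$w\mapsto w^\varepsilon$ from $\mathcal C$ to a finite dimensional space of such
functions, with $\|w^\varepsilon-w\|_{\X_0}\le\varepsilon$. For fixed $\varepsilon$,
\eqref{K2} and \eqref{UV} show that
\[
\N_\delta(w^\varepsilon;a,b)-\N_0(w^\varepsilon;a,b)=O(\delta)\quad\text{in }\Z_1,
\]
uniformly on $\mathcal C$. Also $\N_0(w^\varepsilon;a,b)-\Gamma(w)$ is bounded in
$\Z_1$ and is $O(\varepsilon)$ in $\Z_0$. Let
$\|(\tilde a-a,\tilde b-b)\|_{C^3}\le\varepsilon$. By \eqref{compare} and Lemma
\ref{lemN} we obtain, for $\delta\le\delta_0(\varepsilon)$,
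\begin{gather*}
\|\N_\delta(w^\varepsilon;\tilde a,\tilde b)-\Gamma(w)\|_{\Z_\delta}
\le C\varepsilon,\\
\|w^\varepsilon-w^j\|_{\X_\delta}\le3\eta\quad\text{whenever }\chi^j(w)\neq0 .
\end{gather*}
Here and until the end of this section, $C$ does not depend on
$\eta,\varepsilon,\delta$.

For $w\in\mathcal C$, consider the following map of $\Z_\delta$ into itself:
\[
q\longmapsto q+S_wq+\Gamma(w)-\N_\delta(w^\varepsilon+R_wq;\tilde a,\tilde b).
\]
Its value at $0$ has norm at most $C\varepsilon$. By Lemma \ref{lemP} its
derivative is
\[
\sum_j\chi^j(w)\Big[L_\delta^{\pp^j}
-D_w\N_\delta(w^\varepsilon+R_wq;\tilde a,\tilde b)\Big]R_\delta^{\pp^j},
\]
which by Lemma \ref{lemN} has norm at most $C(\eta+\|q\|)$. We fix $\eta$ with
$C\eta\le1/4$. For small $\varepsilon$ the map is then a contraction of the ball of
radius $2C\varepsilon$. Its fixed point $q(w)$ is continuous in $w$, and
\[
\N_\delta\big(w^\varepsilon+R_wq(w);\tilde a,\tilde b\big)
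=\Gamma(w)+S_wq(w)=:\tilde\Gamma(w)\in\V .
\]
We have $\|\tilde\Gamma-\Gamma\|\le2CC_*\varepsilon$. If $\varepsilon$ is small,
\eqref{degree} gives a zero $w$ of $\tilde\Gamma$. Then $w^\varepsilon+R_wq(w)$ is
the required solution, and it is bounded in $\X_\delta$ uniformly in $\delta$.

For $\delta_0$ small, the constant $\kappa^\delta$ of this solution differs by
$O(\varepsilon)$ from the constant $\kappa^0$ of $w$. Moreover
$\Gamma(w)=O(\varepsilon)$. Since $\mathcal C$ is compact, the distance from $w$ to
the set of layers for $(a,b)$ tends to zero with $\varepsilon$. This proves (ii).
\qed

\section{Proof of the lemmas}\label{sec:lemmas}

We shall use repeatedly that, for every $l$,
\begin{equation}\label{Wj}
|W_j(t)|+|W_j'(t)|\le C_l\,e^{2t}\langle j\rangle^{-l},\qquad
\Lambda_{n+j}\le C\langle j\rangle\Lambda_n .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemN}]
Since $g_n=\sum_jW_j(\delta y)w_{n-j}$, \eqref{gbound} follows from \eqref{Wj}. For
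$n\neq0$, \eqref{K1} gives
\[
|U_n|\le|a_n|+\int_0^\infty|g_n|\dd s,\qquad
|V_n|\le|a_n|+|n|\int_0^\infty s|g_n|\dd s .
\]
We have $|n|\le\Lambda_n^2$ and
$\sum\langle n\rangle^2(|a_n|+|b_n|)\le C\|(a,b)\|_{C^3}$. This proves
\eqref{UVbound}, and also bounds $U|_{y=0}-b$ in $\mathcal B_\delta$. Finally,
\[
\sum_n\|(Vw_y+Uw_\theta)_n\|_\sigma\le
\sum_n\sup_y(|U_n|+|V_n|)\,\sum_n\big(\|w_n'\|_\sigma+|n|\,\|w_n\|_\sigma\big).
\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lemC}}

We treat both cases together: $\delta=1$ in (i), and $\delta=\phi=0$ in (ii). The
operator maps $w$ to $(F,\beta)$, where
\begin{align}
F_n&=w_n''-\phi w_n'-(\delta^2n^2+i\mu n)w_n,\label{ode}\\
\beta_n&=-\int_0^\infty e^{-\delta|n|y}g_n\dd y\qquad(n\neq0).\nonumber
\end{align}
For $n\neq0$ let
\[
\zeta_n=-\frac\phi2+\sqrt{\frac{\phi^2}4+\delta^2n^2+i\mu n},\qquad
\xi_n=\re\zeta_n .
\]
For real $\mu$, the number $\xi_n$ increases with $|n|$ and with $|\mu|$. When
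$\delta=1$, inserting $\zeta_1=2+is$ in $\zeta_1^2+\phi\zeta_1=1+i\mu$ gives
$s^2=3+2\phi$ and $\mu=(4+\phi)s$. It follows that $\xi_1>2$ exactly when
$\mu\in I_\phi$. In case (i) we choose $\sigma\in(2,\xi_1)$ with $\sigma\ne-\phi$.
In case (ii), $\xi_1=\sqrt{\mu/2}>\sigma$. In both cases
$\xi_n-\sigma\ge c\Lambda_n$ and $|\zeta_n|\le C\Lambda_n$.

For $n\neq0$, we solve \eqref{ode} by convolving $F_n\mathbf 1_{y>0}$ with
\[
-\frac{e^{-\zeta_ny}\mathbf 1_{y>0}+e^{(\zeta_n+\phi)y}\mathbf 1_{y<0}}
{2\zeta_n+\phi}.
\]
As $\xi_n+\phi>0$, this gives
$\|\partial_y^lw_n\|_\sigma\le C\Lambda_n^{l-2}\|F_n\|_\sigma$ for $l=0,1,2$. For
$n=0$ the operator is $\partial_y(\partial_y-\phi)$. We invert $\partial_y$ by
integrating from infinity. We invert $\partial_y-\phi$ by integrating from infinity
if $\sigma+\phi>0$, and from $0$ otherwise. These inverses are bounded for
$\|\cdot\|_\sigma$.

To adjust $\beta$ we add
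\begin{equation}\label{hom}
\sum_{m\neq0}d_m(\delta|m|+\zeta_m)e^{-\zeta_my+im\theta},\qquad
d\in\mathcal B_\delta .
\end{equation}
This function has norm at most $C\|d\|_{\mathcal B_\delta}$ in $\X_\delta$. Its
image is $(0,-Td)$, where $T$ has the matrix
\[
T_{nm}=(\delta|m|+\zeta_m)\int_0^\infty
e^{-(\delta|n|+\zeta_m)y}\,W_{n-m}(\delta y)\dd y,\qquad n,m\neq0 .
\]
It suffices to invert $T$ on $\mathcal B_\delta$.

Set $T_\infty d=d/h-\overline{d/h}$. This operator is invertible on
$\mathcal B_\delta$, with
$T_\infty^{-1}\beta=h\,(\beta-\overline{h\beta}/\overline h)$. In case (ii) we have
$T=T_\infty$, and every solution in $\X_0$ of \eqref{ode} with $F=0$ is of the form
\eqref{hom}. This proves (ii).

In case (i), let $\mu$ vary in
$D=\{\mu\in\mathbb C:\operatorname{dist}(\mu,I_\phi)<1/2\}$. There $\zeta_m$ is
holomorphic and $|\partial_\mu\zeta_m|\le1$. Hence $\xi_m\ge3/2$, and
$\xi_m\to\infty$ uniformly as $|m|\to\infty$. An integration by parts gives
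\[
T_{nm}=\Big(1+\frac{|m|-|n|}{|n|+\zeta_m}\Big)
\Big(W_{n-m}(0)+\int_0^\infty e^{-(|n|+\zeta_m)y}\,W_{n-m}'(y)\dd y\Big).
\]
Since $|n|+\xi_m-2\ge\xi_m/3$, we deduce from \eqref{Wj} that
\[
|T_{nm}-(T_\infty)_{nm}|\le C_l\,\langle n-m\rangle^{-l}\,\xi_m^{-1},
\]
with $C_l$ independent of $\mu$. So $T-T_\infty$ is the uniform limit of its
truncations to finitely many columns. It is therefore compact and holomorphic in
$D$. Its norm tends to zero as $\mu\to\pm\infty$ on the real axis, so that $T$ is
invertible for all large real $|\mu|$.

Each component of $D$ contains such values. By the analytic Fredholm theorem, the
points where $T$ is not invertible do not accumulate in $D$. Those in
$\overline{I_\phi}\subset D$ form a bounded, hence finite, set $\Sigma$.

If $B$ is a disk, then $W=e^{2t}/h$ with $h$ constant. The matrix $T$ is diagonal,
with entries $h^{-1}(|m|+\zeta_m)/(|m|+\zeta_m-2)$, and $\Sigma$ is empty. \qed

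\subsection{Proof of Lemma \ref{lemA}}

Let $w$ be a layer for $(a^\tau,b^\tau)$. We drop the superscript $0$. By
\eqref{UV}, $U=\kappa-h^{-1}\int_y^\infty w$. Thus $U$ is $C^1$ and $\kappa>0$. As
$y\to\infty$ we have $U\to\kappa$ and $U_\theta\to0$, uniformly in $\theta$. Set
\[
\Phi=\tfrac12h\,(U^2-\kappa^2),\qquad\text{so that}\quad\Phi_y=Uw .
\]
Equation \eqref{vort} reads $w_{yy}=(Vw)_y+(Uw)_\theta$. Integrating it from
$y=\infty$, we get $w_y=Vw+\Phi_\theta$.

We pass to the von Mises variables $(\theta,z)$, where $z=\int_0^yU$. Since $z_y=U$
and $z_\theta=a^\tau-V$, in these variables $\Phi_z=w$, and $\Phi$ is a classical
solution of
\begin{equation}\label{mises}
\begin{gathered}
\Phi_\theta+a^\tau\Phi_z=U\Phi_{zz},\qquad U=\sqrt{\kappa^2+2\Phi/h},\\
\Phi|_{z=0}=\tfrac12h\big((b^\tau)^2-\kappa^2\big),\qquad
\lim_{z\to\infty}\Phi=0 .
\end{gathered}
\end{equation}

\textbf{Bounds on $U$.} We view the first equation as a linear one, with $U$ given.
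The weak maximum principle holds on $\T\times[z_0,z_1]$, as one sees by adding a
small multiple of $e^{Cz}$ with $C$ large. Since $\overline a=0$, there is a
periodic function $A$ with $A'=-a^\tau$ and $\overline A=0$, and $z+A(\theta)$ is a
solution.

Let $m(z)$ and $M(z)$ be the minimum and the maximum of $\Phi(\cdot,z)$. We apply
the maximum principle to $\pm\Phi-\epsilon(z+A)$, and let first $z_1\to\infty$ and
then $\epsilon\to0$. This gives
\begin{equation}\label{maxp}
m(z_0)\le\Phi\le M(z_0)\quad\text{for }z\ge z_0,\qquad\text{hence}\quad
m(z_0)\le0\le M(z_0).
\end{equation}
For $z_0=0$ we obtain $\min b^\tau\le\kappa\le\max b^\tau$, and so
$b_-\le\kappa\le b_+$. If $\tau=0$, then $\kappa=b_+$, so that $\Phi=0$ and $w=0$.
In general $2\Phi\ge-h_+(\kappa^2-b_-^2)$, whence
\[
U^2\ge\kappa^2-\frac{h_+}{h_-}(\kappa^2-b_-^2)
\ge b_+^2-\frac{h_+}{h_-}(b_+^2-b_-^2)=:c_0^2 .
\]
Condition \eqref{cond} says precisely that the last number is positive. Similarly
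$U^2\le b_+^2(1+h_+/h_-)$. Thus \eqref{mises} is uniformly parabolic, with
constants which depend only on $a,b,h$.

\medskip

\textbf{Decay.} The functions $M(z_0)-\Phi$ and $\Phi-m(z_0)$ are non-negative
solutions for $z\ge z_0$. The Harnack inequality of Krylov and Safonov
\cite[Chapter VII]{Lieberman} bounds the value of such a solution at
$(\theta_1,z_0+1)$ by $C$ times its value at $(\theta_2,z_0+1)$, whenever
$2\pi\le\theta_2-\theta_1\le4\pi$. By periodicity,
\begin{align*}
M(z_0)-m(z_0+1)&\le C\big(M(z_0)-M(z_0+1)\big),\\
M(z_0+1)-m(z_0)&\le C\big(m(z_0+1)-m(z_0)\big).
\end{align*}
Adding, we get $(M-m)(z_0+1)\le\frac{C-1}{C+1}(M-m)(z_0)$. With \eqref{maxp} this
gives $|\Phi|\le Ce^{-cz}$.

\medskip

\textbf{Derivatives.} The interior and boundary H\"older estimates of Krylov and
Safonov bound $\Phi$, and hence $U$, in a H\"older space. Since $U$ is a smooth
function of $(\theta,\Phi)$, iterated Schauder estimates
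\cite[Chapter IV]{Lieberman} bound all derivatives of $U$. Applied once more to the
linear equation, on strips of unit width, they give $|\nabla^j\Phi|\le C_je^{-cz}$.

In particular $U-\kappa$ decays exponentially with all its derivatives. Therefore
the change of variables $y=\int_0^zU^{-1}$ and its inverse have bounded derivatives
of every positive order. As $w=\Phi_z$ and $z\ge c_0y$, we obtain \eqref{apriori}
with $\sigma_0=cc_0$.

Finally, if $h$ is constant and $a=0$, then \eqref{mises} reads
$\Phi_{zz}=hU_\theta$. The mean of $\Phi$ in $\theta$ is then affine in $z$ and
tends to zero. It therefore vanishes at $z=0$, which for $\tau=1$ means
$\kappa^2=\overline{b^2}$. \qed

\subsection{Proof of Lemma \ref{lemP}, high frequencies}

Let $\pp=(w^\circ,\tau)\in\mathcal P$. All constants below are uniform in $\pp$ and
in small $\delta\ge0$. We denote by $U,V,\kappa$ the quantities associated with
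$(w^\circ,a^\tau,b^\tau)$ and $\delta$, and by $U^0,\kappa^0$ those for $\delta=0$.
The functions $U$ and $V$ are bounded with all their derivatives. Moreover
$hU^0_y=w^\circ$, and
\begin{equation}\label{back}
U-U^0=O(\delta),\qquad \kappa-\kappa^0=O(\delta),\qquad
U^0-\kappa^0=O(e^{-\sigma_0y}),
\end{equation}
pointwise and with all derivatives. For derivatives in $\theta$ these facts follow
from \eqref{K1}--\eqref{UV} and \eqref{apriori}. For the other derivatives one then
uses \eqref{divcurl}.

Let $(\dot U,\dot V)$ be given by \eqref{UV} for the triple $(w,0,0)$. The operator
$L=L^\pp_\delta$ is
\begin{equation}\label{L}
Lw=\big(w_{yy}+\delta^2w_{\theta\theta}-Uw_\theta-Vw_y
-w^\circ_\theta\dot U-w^\circ_y\dot V,\ \dot U|_{y=0}\big).
\end{equation}
It is enough to construct uniformly bounded linear maps $R$ and $S$, with $S$
taking values in a fixed space $\V$, such that
\begin{equation}\label{half}
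\|LR-S-\mathrm{Id}\|\le\tfrac12\quad\text{on }\Z_\delta .
\end{equation}
Indeed, one then composes $R$ and $S$ on the right with $(LR-S)^{-1}$. Since the
norm of $\Z_\delta$ is a sum over the Fourier modes, we may treat separately each
mode $|n|\ge N$, and the block of modes $|n|<N$.

In this subsection $|n|\ge N$, with $N$ large, and we take $S=0$. We write
$\Lambda=\Lambda_n$ and $k=\delta|n|$. The datum is $(F_n,\beta_n)e^{in\theta}$,
with $\|F_n\|_\sigma+\Lambda^2|\beta_n|\le1$.

For a function $\varphi(\theta,y)$, the notation $\varphi=\mathcal O(\ell)$ means
that $\sup_\theta\|\partial_\theta^j\varphi(\theta,\cdot)\|_\sigma\le C_j\ell$ for
every $j$. It implies $\|\varphi_j\|_\sigma\le C_l\ell\langle j\rangle^{-l}$ for
every $l$. We shall construct $\hat w(\theta,y)$, linear in the datum, such that
\begin{gather}
\partial_y^l\hat w=\mathcal O(\Lambda^{l-2}),\qquad l=0,1,2,\label{h1}\\
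\hat w_{yy}-k^2\hat w-inU^0\hat w+inU^0_{yy}\,G_k\hat w
=F_n+\mathcal O(\Lambda^{-1}),\label{h2}\\
-\int_0^\infty e^{-ky}\hat w\dd y=h\beta_n .\label{h3}
\end{gather}
In these equations $\theta$ is only a parameter. We take $\hat w=\w1+\w2+\w3$.

\medskip

\textbf{Viscous part.} Let $\zeta(\theta,s)=\sqrt{k^2+inU^0(\theta,s)}$. Since
$U^0\ge c_0$, we have $\re\zeta\ge c\Lambda$ and
$|\partial_\theta^j\zeta|\le C_j\Lambda$. Set
\[
\w1(\theta,y)=-\int_0^\infty
\frac{e^{-\zeta(\theta,s)|y-s|}}{2\zeta(\theta,s)}\,F_n(s)\dd s .
\]
The kernel and its derivatives in $\theta$ are bounded by
$C_j\Lambda^{-1}e^{-c\Lambda|y-s|/2}$. We take $N$ so large that
$c\Lambda\ge4\sigma$. Then $\w1$ satisfies \eqref{h1}, and
\[
\w1_{yy}-(k^2+inU^0)\w1-F_n
=in\int_0^\infty\big(U^0(\theta,y)-U^0(\theta,s)\big)
\frac{e^{-\zeta|y-s|}}{2\zeta}\,F_n\dd s .
\]
The right side is $\mathcal O(|n|\Lambda^{-3})=\mathcal O(\Lambda^{-1})$.

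\medskip

\textbf{Rayleigh part.} Let $Q=U^0_{yy}/U^0$, which decays like $e^{-\sigma_0y}$
with all its derivatives. Let $\varphi$ be the bounded solution of
\begin{equation}\label{ray}
\varphi_{yy}-k^2\varphi-Q\varphi=\w1,\qquad\varphi|_{y=0}=0 .
\end{equation}
For $\psi=\varphi/U^0$ this reads
\[
-\big((U^0)^2\psi_y\big)_y+k^2(U^0)^2\psi=-U^0\w1 .
\]
By the maximum principle, the Green function of the last operator is non-negative
and is bounded by the one for $k=0$, which is
$\int_0^{\min(y,s)}(U^0)^{-2}\le s/c_0^2$. So $\varphi$ exists, is unique, and
satisfies $\sup_y|\varphi|\le C\|\w1\|_\sigma\le C\Lambda^{-2}$, uniformly in $k$.
Differentiating \eqref{ray} in $\theta$, we get by induction
$|\partial^j_\theta\varphi|\le C_j\Lambda^{-2}$.

Set $\w2=Q\varphi$. Then $\varphi=G_k(\w1+\w2)$, and \eqref{K1} gives
$|\partial^j_\theta\varphi_y|\le C_j\Lambda^{-2}$. We have
\begin{gather*}
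-inU^0\w2+inU^0_{yy}\,G_k(\w1+\w2)=0,\\
\w2_{yy}-k^2\w2=Q\,(\w1+\w2)+2Q_y\varphi_y+Q_{yy}\varphi
=\mathcal O(\Lambda^{-2}).
\end{gather*}
Hence $\w1+\w2$ satisfies \eqref{h1} and \eqref{h2}.

\medskip

\textbf{Wall part.} Set
\[
\w3=d(\theta)\big(k+\zeta(\theta,0)\big)e^{-\zeta(\theta,0)y},\qquad
d=-h\beta_n-\int_0^\infty e^{-ky}(\w1+\w2)\dd y .
\]
Then \eqref{h3} holds. Since $|\partial_\theta^jd|\le C_j\Lambda^{-2}$, the function
$\w3$ satisfies \eqref{h1}, and $y\w3=\mathcal O(\Lambda^{-3})$. Its contribution to
the left side of \eqref{h2} is
\[
-in\big(U^0-U^0|_{y=0}\big)\w3+inU^0_{yy}\,G_k\w3=\mathcal O(|n|\Lambda^{-3}),
\]
because $|G_k(y,s)|\le s$. This proves \eqref{h1}--\eqref{h3}.

\medskip

\textbf{The error.} We define $R$ on the datum by $w=\hat we^{in\theta}$. By
\eqref{h1} and \eqref{Wj}, $\|w\|_{\X_\delta}\le C$. We now compare \eqref{L} with
\eqref{h2} and \eqref{h3}.

The local terms of \eqref{L} which are absent from \eqref{h2} are $e^{in\theta}$
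times
\[
\delta^2(2in\hat w_\theta+\hat w_{\theta\theta})-in(U-U^0)\hat w-U\hat w_\theta
-V\hat w_y=\mathcal O(\Lambda^{-1}+\delta).
\]
The term $w^\circ_\theta\dot U$ has norm at most $C\Lambda^{-2}$, by \eqref{K1}.
Next, with $\hat g=W(\delta y,\theta)\hat w$,
\[
\dot V=-\sum_ji(n+j)\,G_{\delta|n+j|}\hat g_j\;e^{i(n+j)\theta}.
\]
We replace the factor $n+j$ by $n$, the operator $G_{\delta|n+j|}$ by $G_k$, and
$\hat g$ by $\hat w/h$. By \eqref{K1}, \eqref{K2} and \eqref{Wj}, this changes the
$j$-th term by at most $C_l(1+k)(1+y)\Lambda^{-2}\langle j\rangle^{-l}$. Now
$k\le\Lambda$, and $w_y^\circ=hU^0_{yy}$ decays like $e^{-\sigma_0y}$. Therefore
$-w_y^\circ\dot V$ equals $inU^0_{yy}(G_k\hat w)e^{in\theta}$, up to an error of
norm at most $C\Lambda^{-1}$.

Finally, for $n+j\neq0$,
\[
\dot U_{n+j}(0)=-\int_0^\infty e^{-\delta|n+j|y}\,\hat g_j\dd y .
\]
Replacing $\delta|n+j|$ by $k$ and $\hat g$ by $\hat w/h$ changes this number by at
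most $C_l\delta\Lambda^{-2}\langle j\rangle^{-l}$. By \eqref{h3},
$\|\dot U|_{y=0}-\beta_ne^{in\theta}\|_{\mathcal B_\delta}\le C\delta$.

Altogether,
\[
\|Lw-(F_n,\beta_n)e^{in\theta}\|_{\Z_\delta}\le C(N^{-1/2}+\delta).
\]
We fix $N$ with $CN^{-1/2}\le1/4$. Then \eqref{half} holds on the modes $|n|\ge N$
for all small $\delta$.

\subsection{Proof of Lemma \ref{lemP}, low frequencies}

Let $(F,\beta)$ contain only modes $|n|<N$, with $\|(F,\beta)\|_{\Z_\delta}\le1$.
We denote by $\mathcal E_\sigma$ the Fr\'echet space of functions on
$\T\times[0,\infty)$ all of whose derivatives are in
$L^1(e^{\sigma y}\dd\theta\dd y)$. It is continuously embedded in $\X_1$.

\medskip

\textbf{Reduction to smooth data.} Let $\varrho_\nu(y)$ be an even non-negative
mollifier supported in $[-\nu,\nu]$, $\nu\le1$, and let
$J=\frac12(|y|-\varrho_\nu*|y|)$. Then $J$ is supported in $[-\nu,\nu]$,
$|J|+|J'|\le2$, and $J''$ is the Dirac mass minus $\varrho_\nu$. We extend $F$ by
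zero to $y<0$ and set
\[
\w1=J*F,\qquad F^\nu=\varrho_\nu*F .
\]
Then $\w1_{yy}=F-F^\nu$ and
$\sum_n(\|\w1_n\|_\sigma+\|\partial_y\w1_n\|_\sigma)\le C\nu$. By \eqref{gbound}
and \eqref{UVbound},
\[
\|\w1\|_{\X_\delta}\le C_N,\qquad
\|L\w1-(F-F^\nu,0)\|_{\Z_\delta}\le C_N\nu .
\]
We fix $\nu$ with $C_N\nu\le1/8$. The remaining datum $(F^\nu,\beta)$ lies in a
fixed bounded subset of $\mathcal E_\sigma\times C^\infty(\T)$.

\medskip

\textbf{The region far from the wall.} With $A'=-a^\tau$ as before, let
$\Psi=A(\theta)+\int_0^yU$. Then $\Psi_\theta=-V$, and $\Psi_y=U\ge c_0/2$ for small
$\delta$. The function $\Psi-\kappa y$ is bounded with all its derivatives: its
derivative in $\theta$ is $-V$, and its mean is $\int_0^y(\overline U-\kappa)$,
where the integrand decays exponentially.

Let $\chi(y)$ be smooth, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. We regard
$\chi F^\nu$ as a function of $(\theta,z)$, with $z=\Psi(\theta,y)$, and extend it
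by zero to $\T\times\R$. All its derivatives are bounded in
$L^1(e^{\sigma z/\kappa}\dd\theta\dd z)$. We solve
\[
\kappa^2\tilde w_{zz}-\kappa\tilde w_\theta=\chi F^\nu\quad\text{on }\T\times\R
\]
mode by mode. For the mode $0$ we integrate twice from $+\infty$. For a mode
$m\neq0$ we convolve with $-e^{-\zeta|z|}/(2\kappa^2\zeta)$, where
$\zeta=\sqrt{im/\kappa}$. By \eqref{sigma} and \eqref{back},
$\re\zeta-\sigma/\kappa\ge c>0$. Hence all derivatives of $\tilde w$ are bounded in
the same weighted space, and $\w2=\tilde w(\theta,\Psi)$ is bounded in
$\mathcal E_\sigma$.

Let $\mathsf r=L\w2-(F^\nu,\beta)$. Since $U\w2_\theta+V\w2_y=U\tilde w_\theta$, the
first component of $\mathsf r$ is
\begin{multline*}
(\chi-1)F^\nu+(U^2-\kappa^2)\tilde w_{zz}+U_y\tilde w_z-(U-\kappa)\tilde w_\theta\\
+\delta^2\w2_{\theta\theta}-w^\circ_\theta\dot U-w^\circ_y\dot V .
\end{multline*}
Here $\dot U$ and $\dot V$ are associated with $\w2$, and are bounded with all their
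derivatives. By \eqref{back} and $2\sigma<\sigma_0$, this component is the sum of a
term bounded in $\mathcal E_{2\sigma}$ and a term which is $O(\delta)$ in
$\mathcal E_\sigma$. The second component of $\mathsf r$ is bounded in
$C^\infty(\T)$. So $\mathsf r$ lies within distance $C\delta$, in $\Z_1$, of a
compact set $\mathcal K\subset\Z_1$ which does not depend on $\pp$, $\delta$ or
$(F,\beta)$.

\medskip

\textbf{Conclusion.} Choose a bounded operator $\Pi$ of finite rank on $\Z_1$ such
that $\|\Pi q-q\|_{\Z_1}\le1/8$ for $q\in\mathcal K$. For instance, one can truncate
in $n$ and in $y$, and then average over short intervals in $y$. This choice
commutes with complex conjugation. Set
\[
\V=\operatorname{Ran}\Pi,\qquad R(F,\beta)=\w1+\w2,\qquad
S(F,\beta)=\Pi\mathsf r .
\]
The maps $R$ and $S$ are linear and uniformly bounded, and
\[
\|(LR-S-\mathrm{Id})(F,\beta)\|_{\Z_\delta}
\le\tfrac18+\|\mathsf r-\Pi\mathsf r\|_{\Z_1}\le\tfrac14+C\delta .
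\]
For $\delta_*$ small this gives \eqref{half} on the modes $|n|<N$, and Lemma
\ref{lemP} follows. \qed

\begin{thebibliography}{99}

\bibitem{Batchelor} G.~K. Batchelor, On steady laminar flow with closed streamlines
at large Reynolds number, \emph{J. Fluid Mech.} 1 (1956).

\bibitem{DIN} T.~D. Drivas, S.~Iyer, T.~T. Nguyen, The Feynman--Lagerstrom
criterion for boundary layers, arXiv:2308.15447.

\bibitem{ET} K.~D. Elworthy, A.~J. Tromba, Degree theory on Banach manifolds,
\emph{Proc. Sympos. Pure Math.} 18, Part 1 (1970).

\bibitem{FGLT} M.~Fei, C.~Gao, Z.~Lin, T.~Tao, Prandtl--Batchelor flows on a disk,
arXiv:2111.03996.

\bibitem{Galdi} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GHM} I.~Gallagher, M.~Higaki, Y.~Maekawa, On stationary two-dimensional
flows around a fast rotating disk, arXiv:1710.01029.

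\bibitem{GVM} D.~G\'erard-Varet, Y.~Maekawa, Sobolev stability of Prandtl
expansions for the steady Navier--Stokes equations, \emph{Arch. Ration. Mech.
Anal.} 233 (2019).

\bibitem{GN} Y.~Guo, T.~Nguyen, Prandtl boundary layer expansions of steady
Navier--Stokes flows over a moving plate, \emph{Ann. PDE} 3 (2017).

\bibitem{GH} Z.~Guo, M.~Hillairet, Extension of Hamel paradox for the 2D exterior
Navier--Stokes problem, arXiv:2412.17399.

\bibitem{Higaki} M.~Higaki, Existence of planar non-symmetric stationary flows with
large flux in an exterior disk, arXiv:2207.11922.

\bibitem{HW} M.~Hillairet, P.~Wittwer, On the existence of solutions to the planar
exterior Navier Stokes system, \emph{J. Differential Equations} 255 (2013);
arXiv:1207.3779.

\bibitem{ILN} D.~Iftimie, M.~C. Lopes Filho, H.~J. Nussenzveig Lopes, Two
dimensional incompressible ideal flow around a small obstacle, \emph{Comm. Partial
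Differential Equations} 28 (2003).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{Leray} J.~Leray, \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math.
Pures Appl.} 12 (1933).

\bibitem{LP} Z.~Li, X.~Pan, Existence of the planar stationary flow in the presence
of interior sources and sinks in an exterior domain, arXiv:2412.18474.

\bibitem{Lieberman} G.~M. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{OS} O.~A. Oleinik, V.~N. Samokhin, \emph{Mathematical Models in Boundary
Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{PZ} X.~Pan, J.~Zhao, Vanishing viscosity limit of the 2D stationary
Navier--Stokes equations outside a rotating disc and its application,
arXiv:2511.12953.

\bibitem{PR} K.~Pileckas, R.~Russo, On the existence of vanishing at infinity
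symmetric solutions to the plane stationary exterior Navier--Stokes problem,
\emph{Math. Ann.} 352 (2012).

\bibitem{Smale} S.~Smale, An infinite dimensional version of Sard's theorem,
\emph{Amer. J. Math.} 87 (1965).

\bibitem{Wood} W.~W. Wood, Boundary layers whose streamlines are closed,
\emph{J. Fluid Mech.} 2 (1957).

\end{thebibliography}

\end{document}
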